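# The Exact Threshold for Pre-Inflation in the Presence of Non-Minimal Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a closed FLRW Universe containing radiation and a scalar field with constant potential, coupled to the scalar curvature with arbitrary strength $\xi>0$. We classify all solutions with positive effective gravitational constant. Below a critical radiation content, exactly one solution neither collapses nor inflates in either direction of time. It is periodic and hyperbolic, and its stable manifold is the entire boundary between collapse and inflation. The onset of inflation is therefore not chaotic. This periodic solution gives sharp bounds on all nonsingular solutions. For $\xi\le 1/6$ they obey $8\pi G\,\xi\phi^2\le 1/(1+6\xi)$. The classification extends to every even, strictly log-convex and sufficiently steep Einstein-frame potential.

## I. Introduction

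Inflation accounts for the smoothness of the Universe, but leaves open what preceded it. In a closed Universe the spatial curvature can stop a contraction at a finite radius, so that inflation begins from a bounce [2]. The same curvature can also cause recollapse before inflation starts. One would like to know which initial data lead to which outcome.

Kuiroukidis and Papadopoulos [1] considered this era for radiation and a field with coupling $0<\xi<1/6$, whose potential is frozen at its value at the origin. They found numerically solutions that start from a positive minimum radius with zero Hubble parameter. They followed these for a short time and proposed to match them to inflation.

Later work has given the general solution in the integrable case $\xi=1/6$ [3]. For other couplings there are phase-space analyses of flat models [4] and of the critical points of curved models [5]. Particular nonsingular closed models have also been constructed [6,7].

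The global problem is harder, because closed scalar-field models are often chaotic [8,9]. For a minimally coupled field with radiation, Monerat, de Oliveira and Soares [10] described unstable periodic orbits near the Einstein static Universe. They reported numerically that the associated invariant cylinders cross and make the exit to inflation chaotic. Horseshoes have been obtained in related models [11]. Other numerical studies indicate that chaos disappears for a large cosmological constant or a steep potential [12,13]. We know of no proof of such regularity for a general coupling.

In this paper we determine the global dynamics of the model of [1] for every $\xi>0$, with no smallness assumption on the data. The main tool is a comparison principle for pairs of solutions, which rests on the convexity of the logarithm of the Einstein-frame potential. Section II gives the equations, Section III the results and Section IV the proofs.

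## II. Inflation in Closed FLRW Models

The action is

$$S=\int d^4x\sqrt{-g}\left[\frac12\Big(\frac1{8\pi G}-\xi\phi^2\Big)\mathcal R-\frac12(\nabla\phi)^2-V_0\right]+S_{\rm rad},\qquad V_0>0. \tag{1}$$

We measure $\phi$ in units of $(8\pi G)^{-1/2}$ and lengths in units of $H_0^{-1}$, where $H_0^2=8\pi GV_0/3$. Let $R(t)$ be the scale factor, $H=\dot R/R$ and $F=1-\xi\phi^2$. The radiation density is $3r/R^4$, with a constant $r\ge0$. Then

$$\ddot\phi+3H\dot\phi+\xi\mathcal R\phi=0,\qquad 3F\Big(H^2+\frac1{R^2}\Big)=\frac{\dot\phi^2}2+6\xi H\phi\dot\phi+3+\frac{3r}{R^4}. \tag{2}$$

We use the full curvature $\mathcal R=6(\dot H+2H^2+R^{-2})$, of which [1] keeps only the last term. Our equations therefore differ from those integrated there. We work in the region $F>0$, whose boundary is known to be singular under small anisotropy [14].

The Einstein-frame radius, time and field are

$$b=R\sqrt F,\qquad ds=\sqrt F\,dt,\qquad d\theta=\frac{\sqrt{1-\xi(1-6\xi)\phi^2}}{\sqrt6\,F}\,d\phi ,$$

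with $\theta=0$ at $\phi=0$. Put

$$U=F^{-2},\qquad \lambda=\frac{U_\theta}{2U},\qquad h=\frac{b_s}{b},\qquad D^2=\theta_s^2+U,$$

where subscripts denote derivatives. The field equations become

$$\theta_{ss}+3h\theta_s+\lambda U=0,\qquad h^2=D^2-\frac{b^2-r}{b^4},\qquad h_s=\frac{b^2-2r}{b^4}-3\theta_s^2 . \tag{3}$$

In particular $(D^2)_s=-6h\theta_s^2$. Direct differentiation gives, with $q=\lambda/2\in(-1,1)$,

$$\xi\phi^2=\frac{q^2}{q^2+6\xi(1-q^2)},\qquad q_\theta=(1-q^2)\,[\,q^2+6\xi(1-q^2)\,]. \tag{4}$$

Thus $\lambda$ increases from $-2$ to $2$, and for every $\xi>0$ the following hypothesis holds.

**(H)** $U$ is smooth, positive and even on $\mathbb R$, with $U(0)=1$, $\lambda_\theta>0$ and $\lim_{\theta\to\infty}\lambda>\sqrt3$.

We use three terms for the future of a solution.

- It *collapses* if $b\to0$ at a finite $s$.
- It *inflates* if $(\theta,\theta_s,h)\to(0,0,1)$ as $s\to\infty$.
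- It is *trapped* if it remains in a compact subset of the phase space.

The same terms are applied to the past by reversing time. A solution is *nonsingular* if it collapses in neither direction. We show in Section IV.A that, for the action (1), nonsingular solutions are causally geodesically complete with bounded curvature. Collapsing solutions reach $R^2F=0$ in finite proper time $t$.

The case $r\ge1/4$ is elementary. Here $h^2\ge D^2-1/(4r)$, so $h$ never vanishes unless $r=1/4$ and $\theta\equiv0$. Apart from that exception, which contains the Einstein static Universe, $D$ does not decrease in the contracting direction. Hence $|h|$ stays away from zero and the solution collapses in that direction. From now on $0\le r<1/4$.

## III. Classes of Solutions

**Theorem 1.** *Assume (H).*

*(a) Up to time translation, exactly one solution $P$ is trapped in both directions. It is a hyperbolic periodic orbit.*

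*(b) In each direction of time every solution collapses, inflates or converges to $P$. All nine combinations of past and future occur.*

*(c) The data that collapse and the data that inflate form open sets. Their common boundary is the stable manifold of $P$, which is a smooth closed embedded surface.*

In particular there is no homoclinic orbit, no second periodic orbit and no fractal basin boundary. The solutions that inflate in both directions form a nonempty open set. Each has a positive minimum of $R$, at which $H=0$. These are the solutions sought in [1]. They pass smoothly into inflation, so no matching is needed.

Let $\theta_c$ be the maximum of $\theta$ on $P$, and set

$$U_c=U(\theta_c),\qquad b_c^2=\frac{1+\sqrt{1-4rU_c}}{2U_c}.$$

**Theorem 2.** *Assume (H).*

*(a) Fix $(\theta,\theta_s)$ and parametrize the data with $h\ge0$ and $b^2>2r$ by the radius $b$. At most one of them is trapped. Larger radii inflate and smaller radii collapse. If none is trapped, all inflate.*

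*(b) A time-symmetric solution, with $h=\theta_s=0$ initially, is nonsingular if and only if $b^2>2r$ and $|\theta|\le\theta_c$ at that instant.*

*(c) The projection of $P$ to the $(\theta,\theta_s)$ plane is a Jordan curve, and every other nonsingular solution stays strictly inside it. All nonsingular solutions satisfy, at all times,*

$$|\theta|\le\theta_c,\qquad D^2\le U_c,\qquad b\ge b_c .$$

*These bounds are sharp, even among solutions that inflate in both directions.*

For the action (1) the threshold can be bounded explicitly. Let $\phi_c$ correspond to $\theta_c$.

**Theorem 3.** *For $0<\xi\le1/6$, every nonsingular solution satisfies*

$$\xi\phi^2\le\xi\phi_c^2\le\frac1{1+6\xi},\qquad R\ge\frac{3\sqrt2\,\xi}{1+6\xi}.$$

*Equality in the bound on $\phi_c$ holds for $\xi=1/6$, $r=0$. For $r=0$ and every $\xi>0$ one has $\xi\phi_c^2>1/(1+18\xi)$.*

For example, without radiation every bounce with $H=\dot\phi=0$ and $\xi\phi^2\le1/(1+18\xi)$ inflates in both directions.

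## IV. Analytical Considerations

We use repeatedly the standard comparison principle for cooperative systems [15].

**(M)** Let $\Delta_1,\Delta_2$ be absolutely continuous and initially non-negative. Suppose that $\Delta_i'\ge m_{i1}\Delta_1+m_{i2}\Delta_2$ almost everywhere, with locally bounded coefficients and $m_{12},m_{21}\ge0$. Then both remain non-negative. If $m_{12},m_{21}>0$ and $\Delta\ne0$ initially, both become strictly positive.

On the region $\Omega=\{b^2>2r\}$ we introduce normalized variables of the kind used for closed models in [16]:

$$u=\frac{\theta_s}D=\tanh\beta,\qquad Q=\frac hD=\tanh\gamma,\qquad d\tau=D\,ds .$$

With a prime for $d/d\tau$, Eqs. (3) give

$$\theta'=u,\qquad \beta'=-3Qu-\lambda(\theta),\qquad \gamma'=\Gamma:=\kappa-3u^2,\qquad \kappa=\frac{b^2-2r}{b^2-r}\in(0,1]. \tag{5}$$

Also $(\ln b)'=Q$ and $(\ln D)'=-3Qu^2$. The constraint reads

$$\frac{b^2-r}{b^4}=\frac{U(\theta)\cosh^2\beta}{\cosh^2\gamma}. \tag{6}$$

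Its left side decreases strictly with $b$ on $\Omega$, so $x=(\theta,\beta,\gamma)$ are coordinates there. The system is invariant under parity, $(\theta,\beta)\to(-\theta,-\beta)$, and under time reversal, $(\beta,\gamma,\tau)\to(-\beta,-\gamma,-\tau)$.

### A. The three fates

**Lemma 1.** *There is a constant $D_1$ such that a solution collapses if at some time $h\le0$ and either $b^2\le2r$ or $D\ge D_1$. Every solution collapses, inflates or is trapped, and the first two conditions are open.*

*Proof.* Suppose $h\le0$ and $b^2\le2r$. By (3), principle (M) applies to $\ln(\sqrt{2r}/b)$ and $-h$. Both inequalities therefore persist, and $h_s\le0$. If $h$ vanished on an interval we would have $b^2=2r$ and $\theta\equiv0$, which forces $r=1/4$. So $h$ becomes negative. During contraction $b^3D$ does not increase, so the solution continues as long as $b>0$. The inequality $h^2\ge(r-b^2)/b^4$ then drives $b$ to zero in finite time.

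For $r>0$ choose $D_1^2>1/(4r)$. If $h\le0$ and $D\ge D_1$, the bound $h^2\ge D^2-1/(4r)$ keeps $h$ below a negative constant until the previous case applies.

For $r=0$ we have $\kappa=1$. Choose $\theta_1$ with $\lambda(\theta_1)>\sqrt3$, large enough that there is a smooth odd function $c(\theta)$ with $0\le c_\theta\le1/8$ and $c=\sqrt3/2$ on $[\theta_1,\infty)$. The function $Z=\sinh\gamma+cu\cosh\gamma$ satisfies

$$\frac{Z'}{\cosh\gamma}=1-3u^2-2cuQ-c\lambda(1-u^2)+c_\theta u^2 .$$

For $|\theta|\ge\theta_1$ we have $c\lambda\ge\frac32+\delta$ with $\delta>0$. The right side is then at most

$$-\tfrac12(\sqrt3|u|-1)^2-\delta(1-u^2).$$

For $|\theta|\le\theta_1$ it is at most $-2+\sqrt3+\frac18+3U(\theta_1)/D^2$. Hence there are $\mu,D_*>0$ such that $Z'\le-\mu$ whenever $D\ge D_*$.

Put $D_1=D_*e^{6/\mu}$. If $\gamma\le0$ then $Z\le\sqrt3/2$. Since $|(\ln D)'|\le3$, a solution with $\gamma\le0$ and $D\ge D_1$ reaches $Z\le-1$ while still $D\ge D_*$. Now $Z\le-1$ implies $Q\le-Q_*$ for a constant $Q_*>0$. So $D$ no longer decreases and $Z\le-1$ persists. Thus $b$ decays exponentially in $\tau$. Since $ds=d\tau/D\le b\,d\tau$, it vanishes at finite $s$.

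Conversely, every collapsing solution reaches $h<0$ with $b^2<2r$ (if $r>0$) or with $D\ge1/b>D_1$ (if $r=0$). So collapse is an open condition.

Suppose a solution does not collapse. Then $D$ can increase only while $D<D_1$, so it is bounded. The radius is bounded below, by $1/D$ if $r=0$ and by $\min(b(0),\sqrt{2r})$ if $r>0$. The solution is therefore global.

If at some time $b>1$ and $h>0$, then $h^2\ge1-b^{-2}$ keeps $h$ above a positive constant. It follows that $\int\theta_s^2\,ds<\infty$. The derivatives of $\theta$ are bounded, so $\theta_s$ and $\theta_{ss}$ tend to zero. By (3), $\theta\to0$ and $h\to1$. This open condition is therefore equivalent to inflation. If it never holds, then $b\le\max(b(0),1)$ and the solution is trapped. ∎

For the action (1), a nonsingular solution has $F$ and $R$ bounded below and $H,\dot H$ bounded. Its curvature is bounded, and $t$ ranges over $\mathbb R$. The affine parameters $\int R\,dt$ and $\int(1+\mathrm{const}/R^2)^{-1/2}dt$ of its null and timelike geodesics diverge in both directions.

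Near the end of a collapse, (3) and the proof above show that $|h|$ is at least a constant multiple of both $D$ and $1/b$. Hence

$$\int dt=\int U^{1/4}ds\le C\int|h|^{1/2}ds\le C'\int b^{-1/2}|db|<\infty .$$

This proves the claims made in Section II.

Let $\mathcal K$ be the set of data trapped in both directions. It is closed, and on it $D\le D_1$, $b\le1$ and $b^2>2r$. When $r=0$ we also have $b\ge1/D_1$. So $\mathcal K$ is a compact subset of $\Omega$. It contains the limit set of every trapped solution. Note also that a solution which leaves $\Omega$ collapses.

### B. A region that forces inflation

Define

$$\mathcal B=\{x\in\Omega:\ \Gamma\ge0,\ \ |\lambda(\theta)|\le3|Qu|\}.$$

**Lemma 2.** *If a solution meets $\mathcal B$ with $\gamma\ge0$, then $\gamma$ increases strictly from then on and the solution inflates.*

*Proof.* Denote the values at the meeting point by a subscript $0$. If $u_0=0$, then $\theta\equiv0$ and $\gamma'=\kappa>0$, and the claim follows. Otherwise assume $u_0>0$. Then $\beta'\le0$ initially, and in the case of equality

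$$\beta''=-3u(1-Q^2)\Gamma-\lambda_\theta u<0 .$$

So $|u|<u_0$ on a maximal open interval following the meeting point. On this interval

$$(\ln b)'=\tanh\gamma,\qquad \gamma'=[\kappa(b)-\kappa(b_0)]+[\kappa(b_0)-3u^2],$$

and the last bracket is positive. Since $\kappa$ is non-decreasing in $b$, (M) gives $b\ge b_0$ and $\gamma\ge0$. Hence $\gamma'>0$ and $D\le D_0$.

At a finite endpoint we would have $|u|=u_0$ and $Q>Q_0$. As $D^2=U\cosh^2\beta$, this gives $|\theta|\le|\theta_0|$. Then

$$|\beta|'\le-3Qu_0+|\lambda(\theta_0)|<0,$$

which is impossible when $|u|$ reaches $u_0$ from below. So $\gamma$ increases forever and $b\to\infty$. ∎

By time reversal, a solution that meets $\mathcal B$ with $\gamma\le0$ has $\gamma<0$ at all earlier times and inflates to the past. Therefore $\mathcal K$ is disjoint from $\mathcal B$. A trapped solution that starts in $\Omega$ with $\gamma\ge0$ also avoids $\mathcal B$ from then on.

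*On a trapped solution $\theta$ changes sign infinitely often.* Indeed, if $\theta$ were eventually monotone it would converge. The limit set would then lie in $\{\theta=\beta=0\}\cap\mathcal K\subset\mathcal B$, which is impossible. So there are infinitely many turning points. At each one $\beta'=-\lambda(\theta)$, so it is a strict positive maximum or a strict negative minimum of $\theta$.

### C. Comparison of two solutions

A *swing* is an arc of a solution between consecutive zeros of $\theta$. By parity we take $\theta\ge0$ on it. It has exactly one turning point.

Let $\bar x(\tau)$, $\tau_0\le\tau\le\tau_3$, be a swing in $\Omega\setminus\mathcal B$. Then $\bar\Gamma<0$ at both ends, while $\bar\Gamma=\bar\kappa>0$ at the turning point. Let $(\tau_1,\tau_2)$ be the component of $\{\bar\Gamma>0\}$ that contains the turning point. Since the swing avoids $\mathcal B$,

$$\bar W:=-\bar\beta'=\bar\lambda+3\bar Q\bar u>0\quad\text{on }[\tau_1,\tau_2].$$

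The *shadow* of the swing consists of the points of $\Omega$ that, for some $\tau$, satisfy $\gamma\le\bar\gamma(\tau)$ together with one row of the following table.

| Stage | Range of $\tau$ | Field | Velocity |
|---|---|---|---|
| 1 | $[\tau_0,\tau_1]$ | $\theta=\bar\theta(\tau)$ | $\beta\ge\bar\beta(\tau)$ |
| 2 | $\tau_1$ | $\theta\ge\bar\theta(\tau)$ | $\beta\ge\bar\beta(\tau)$ |
| 3 | $[\tau_1,\tau_2]$ | $\theta\ge\bar\theta(\tau)$ | $\beta=\bar\beta(\tau)$ |
| 4 | $\tau_2$ | $\theta\ge\bar\theta(\tau)$ | $\beta\le\bar\beta(\tau)$ |
| 5 | $[\tau_2,\tau_3)$ | $\theta=\bar\theta(\tau)$ | $\beta\le\bar\beta(\tau)$ |

Thus we compare two solutions at equal field values while the field moves fast, and at equal $\beta$ while it turns round.

**Lemma 3.** *A solution that starts in the shadow remains there until it returns to $\theta=0$ or leaves $\Omega$. If it does not collapse, it does return. Unless it starts on the swing itself, a return within $\Omega$ has $|\beta|>|\bar\beta(\tau_3)|$ and $\gamma<\bar\gamma(\tau_3)$.*

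*Proof.* By (6), $\kappa$ is a smooth non-increasing function of $U\cosh^2\beta/\cosh^2\gamma$. For any two points of $\Omega$ we can therefore write

$$\bar\kappa-\kappa=k_1(|\theta|-|\bar\theta|)+k_2(|\beta|-|\bar\beta|)+k_3(\bar\gamma-\gamma), \tag{7}$$

with locally bounded $k_i$ and $k_1,k_2\ge0$. Throughout the proof $\Delta_2=\bar\gamma-\gamma$.

*Stages 1 and 5.* Use the distance $\ell$ travelled by $\theta$ as the independent variable, and put $\Delta_1=|\beta|-|\bar\beta|$. From (5),

$$\frac{d\Delta_1}{d\ell}=3(\bar Q-Q)+\frac{\bar\lambda}{\bar u}-\frac{\lambda}{u},\qquad
\frac{d\Delta_2}{d\ell}=\frac{\bar\kappa-\kappa}{|\bar u|}+\kappa\Big(\frac1{|\bar u|}-\frac1{|u|}\Big)+3(|u|-|\bar u|). \tag{8}$$

Here $\lambda=\bar\lambda$. By (7), this is a linear system for $\Delta$ with strictly positive off-diagonal coefficients, so (M) applies. Since $|\beta|\ge|\bar\beta|>0$, these stages end after a finite time.

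*Stages 2 and 3.* Put $\Delta_1=\theta-\bar\theta$. In stage 3 the barred point is selected by $\bar\beta=\beta$. It moves along the swing at the rate $W/\bar W$, where $W=\lambda+3Qu$. Thus

$$\Delta_1'=\frac u{\bar W}\big[3u(\bar Q-Q)-(\lambda-\bar\lambda)\big],\qquad
\Delta_2'=\frac{\bar\Gamma}{\bar W}\big[\lambda-\bar\lambda-3u(\bar Q-Q)\big]+\bar\kappa-\kappa . \tag{9}$$

The coefficient of $\Delta_2$ in the first equation is non-negative, because it contains $u^2$. The coefficient of $\Delta_1$ in the second is non-negative, because $\bar\Gamma\ge0$, $\lambda_\theta>0$ and $k_1\ge0$. No sign of $W$ is needed.

In stage 2 the barred point is fixed and $\bar\Gamma=0$. There

$$\Delta_1'=u>0,\qquad \Delta_2'=\bar\kappa-\kappa+3(u^2-\bar u^2)\ge k_1\Delta_1+k_3\Delta_2 .$$

The differences are absolutely continuous across passages between the two stages. So (M) applies until $\beta$ reaches $\bar\beta(\tau_2)$. Until then $\theta$ stays above a positive constant. This cannot last forever for an inflating or a trapped solution.

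*Stage 4.* The barred point is again fixed, with $\bar\Gamma=0$. Put $\Delta_1=|\beta|-|\bar\beta|$. Then

$$\Delta_1'=\bar W+(\lambda-\bar\lambda)+3|\bar u|(\bar Q-Q)-3Q(|u|-|\bar u|),\qquad
\Delta_2'=\bar\kappa-\kappa+3(u^2-\bar u^2). \tag{10}$$

While $\theta\ge\bar\theta$, the terms $\bar W$, $\lambda-\bar\lambda$ and $k_1(\theta-\bar\theta)$ are non-negative, and (M) applies. So $\theta$ decreases at a definite rate until stage 5 begins.

Finally, $\Delta$ can vanish at the start of stage 5 only if the solution is the swing itself. Otherwise the strict form of (M) gives the last assertion. ∎

### D. Proof of Theorem 1

Consider the time-symmetric data

$$h=\theta_s=0,\qquad b^2=\frac{1+\sqrt{1-4rU(\theta)}}{2U(\theta)},\qquad\theta\ge0. \tag{11}$$

They inflate at $\theta=0$, by Lemma 2. By Lemma 1 they collapse when $4rU=1$ (if $r>0$) or $U\ge D_1^2$ (if $r=0$). Both fates are open, so an intermediate datum is trapped. By time symmetry it lies in $\mathcal K$, which is therefore nonempty.

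Let $\Sigma=\{\theta=0,\ \beta>0\}\cap\Omega$, with coordinates $(\beta,\gamma)$. Let $T$ follow a solution to its next zero of $\theta$ and then apply parity. The set $K=\mathcal K\cap\Sigma$ is compact and nonempty. The map $T$ is smooth near $K$ and maps $K$ onto itself. The reflection $\iota(\beta,\gamma)=(\beta,-\gamma)$ preserves $K$ and satisfies $\iota T\iota=T^{-1}$.

Write $x\preceq y$ if $\beta_x\ge\beta_y$ and $\gamma_x\le\gamma_y$. By Lemma 3, $T$ preserves this order on $K$, and it makes both inequalities strict when $x\ne y$. Consequently $T^{-1}$ preserves the other coordinatewise order, in which $\beta_x\ge\beta_y$ and $\gamma_x\ge\gamma_y$.

*Step 1: every orbit in $K$ converges to a fixed point.* We use the argument of de Mottoni and Schiaffino for planar competitive maps [17]. If $T^nx$ and $T^{n+1}x$ are $\preceq$-comparable for some $n$, the sequence is monotone from then on. Otherwise all consecutive pairs are distinct and comparable in the other order. Applying $T^{-1}$ shows that the direction of comparison is the same for all $n$. In both cases each coordinate is eventually monotone, so the sequence converges.

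*Step 2: the fixed point is unique.* Two distinct fixed points in $K$ cannot share a coordinate. If they did they would be comparable, and applying $T$ would make both inequalities strict. If $p$ is fixed, so is $\iota p$, which has the same $\beta$. Hence every fixed point has $\gamma=0$, and there is only one. Call it $p$.

*Step 3: $p$ is hyperbolic.* Split $T$ near $p$ at the plane where stage 5 of the swing through $p$ begins. Apply Lemma 3 to points $x\preceq p$ and let $x\to p$. This shows that the derivative of the first factor, which is invertible, preserves the cone of non-negative $\Delta$. The derivative of the second factor is the propagator of the linearization of (8), whose entries are strictly positive.

So $DT(p)$ is a strictly positive matrix in the coordinates $(\beta,-\gamma)$. By the Perron–Frobenius theorem its eigenvalues satisfy $\nu_1>|\nu_2|$. The first eigenvector lies inside the cone, and the second eigenline meets the closed cone only at the origin. Since $DT(p)$ is conjugate to its inverse, $\nu_2=1/\nu_1$ and $\nu_1>1$.

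By the stable manifold theorem, the local stable curve of $p$ is smooth with positive slope in the $(\beta,\gamma)$ plane. Therefore:

$$\text{an orbit of }T\text{ whose points differ from }p\text{ and are }\preceq\text{-comparable with }p\text{ cannot converge to }p. \tag{12}$$

*Step 4: $K=\{p\}$.* If $y\in K\setminus\{p\}$, then $y$ or $\iota y$ is comparable with $p$, and so are all its iterates. These converge to $p$ by Steps 1 and 2, contradicting (12). Thus $\mathcal K$ is a single hyperbolic periodic orbit $P$, and every trapped solution converges to it. This proves (a) and, with Lemma 1, the first sentence of (b).

*Step 5: the two sides of the stable curve.* We first show that

$$\text{every }y\in\Sigma\text{ with }y\preceq p,\ y\ne p,\text{ collapses.} \tag{13}$$

Otherwise Lemma 3 gives $T^ny\preceq p$ for all $n$. Then $|\beta|\ge\beta_p$ at infinitely many zeros of $\theta$, which excludes inflation. Trapping is excluded by (12).

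The local unstable curve has two branches. Neither contains a trapped point, since such a point would lie in $K$. Each branch is connected and so has a single fate. By (13), the branch with $\gamma<0$ collapses.

By the Hartman–Grobman theorem, a point close to $p$ and off the stable curve passes close to a fixed compact segment of the branch on its side. By openness it shares the fate of that branch. If both branches collapsed, no trapped point would be a limit of inflating points. The inflating set would then be both open and closed, which is impossible on the path (11). So the branch with $\gamma>0$ inflates.

Near $p$, then, the stable curve separates collapse from inflation. Pulling this picture back along the flow proves (c). The unstable curve is the reflection of the stable one, and it separates the two past fates in the same way. The curves cross transversally, so all nine histories occur near $p$. ∎

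### E. Proof of Theorem 2

(a) At fixed $(\theta,\beta)$ the data form a half-line, on which $\gamma$ increases with $b$ by (6). Let $\bar x$ be a trapped point on it. Its future avoids $\mathcal B$.

The proof of Lemma 3 applies to what remains of the current swing of $\bar x$, and to points just below $\bar x$ in the $\gamma$ direction. We start at stage 5 if the turning point is past, at stage 3 if $\bar\Gamma>0$ from now up to the turning point, and at stage 1 otherwise. In the second case nearby solutions have $\beta'<0$ throughout stage 3, so stage 2 is not needed. Lemma 3 then applies to each later swing.

It follows that the derivative of the map to the $n$-th crossing of $\Sigma$ sends $\partial_\gamma$ into the cone $\{\delta\beta\le0\le\delta\gamma\}$. The image is nonzero, because $\partial_\gamma$ is not tangent to the flow. For large $n$ the crossing lies on the local stable curve, whose slope is positive. By Step 5, points just below $\bar x$ collapse and points just above it inflate.

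Trapped points on the half-line are therefore isolated. Between two consecutive ones the fate would have to be constant, which is impossible. Since all data with $b>1$ inflate, (a) follows.

(b) Data with $h=0$ and $b^2\le2r$ collapse. Up to parity, the remaining time-symmetric data are those of (11). A trapped one must be a turning point of $P$, so it has $\theta=\theta_c$. By connectedness, smaller values of $\theta$ inflate and larger values collapse.

(c) The projection of $P$ consists of two graphs over $[-\theta_c,\theta_c]$ and surrounds the origin. Any nonsingular solution lies in $\Omega$, by Lemma 1. Suppose that one, different from $P$, has at some time the same $(\theta,\beta)$ as a point $\bar x\in P$.

Reversing time if necessary, we may assume $\gamma<\bar\gamma$. The point then lies in the shadow of a swing of $P$. By Lemma 3 and (13) the solution collapses, a contradiction. So its projection never meets the curve. It inflates in at least one direction, where it tends to the origin. Hence it stays inside.

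It remains to locate the maximum of $D$ on $P$. We have $\gamma=0$ at $\theta=\theta_c$ and at $\theta=0$. We claim that

$$\gamma>0\quad\text{on the arc of }P\text{ with }\beta<0,\ 0<\theta<\theta_c. \tag{14}$$

This holds initially, since $\Gamma>0$ at the turning point. Suppose $\gamma$ first vanishes at a point with $\theta>0$ and values $b_0,u_0$. There $\Gamma\le0$ and $|\beta|'=\lambda>0$.

As long as $|u|>|u_0|$, apply (M) to $\ln(b_0/b)$ and $-\gamma$, as in Lemma 2. It gives $b\le b_0$, $\gamma\le0$ and $\gamma'<0$. In turn $|\beta|'=\lambda-3Q|u|>0$, so this regime continues until $\theta=0$. There $\gamma<0$, a contradiction.

The other three quarters of $P$ are mirror images of this one. By (14), $D^2$ is largest at the turning points, where it equals $U_c$. Hence $|\theta|\le\theta_c$ and $D^2\le U_c$ on and inside the curve. The constraint gives $(b^2-r)/b^4\le U_c$, and so $b\ge b_c$. All three bounds are attained on $P$. By Step 5, $P$ is a limit of solutions that inflate in both directions. ∎

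### F. Proof of Theorem 3

For $\xi=1/6$, Eqs. (2) have the exact solution

$$R^2=\tfrac12,\qquad \phi=\sqrt{3-12r}\,\cos(\sqrt2\,t).$$

By uniqueness this is $P$. Let bars now refer to this solution with $r=0$. It has $\bar\kappa=1$, $\bar\lambda(\theta)=2\tanh\theta$ and $\bar\lambda(\bar\theta_c)=\sqrt2$.

Let $\xi\le1/6$ and $0\le r<1/4$, and suppose that $\lambda(\theta_c)>\sqrt2$. Translate $\theta$ in this model so that its turning point is at $\bar\theta_c$. By (4), $\operatorname{artanh}(\lambda/2)$ has slope at most $1$. Hence $\lambda(\theta)>\bar\lambda(\theta)$ on $[0,\bar\theta_c]$.

Follow the two periodic solutions from their common turning point through stages 3, 4 and 5. Equations (8)–(10) still hold, with $u\le0$ and $\bar\kappa-\kappa\ge0$. In each of them $\lambda(\theta)$ has a non-negative coefficient, so replacing it by $\bar\lambda(\theta)$ can only decrease the right side. Thus (M) applies as before. At the end of stage 5 we obtain $\gamma\le\bar\gamma=0$ at a point where still $\lambda>0$. This contradicts (14).

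Therefore $\lambda(\theta_c)\le\sqrt2$, which by (4) means $\xi\phi_c^2\le1/(1+6\xi)$. Theorem 2(c) then gives

$$R\ge b\ge b_c\ge\frac{1-\xi\phi_c^2}{\sqrt2}\ge\frac{3\sqrt2\,\xi}{1+6\xi}.$$

Finally let $r=0$ and suppose that $\lambda(\theta_c)\le1$. On the arc (14),

$$(\gamma-|\beta|)'=1-\lambda+3|u|\,(Q-|u|)\ge3|u|\,(\tanh\gamma-\tanh|\beta|).$$

Since $\gamma-|\beta|$ starts at zero, it stays non-negative. This gives $\gamma>0$ at $\theta=0$, a contradiction. So $\lambda(\theta_c)>1$, which by (4) means $\xi\phi_c^2>1/(1+18\xi)$. ∎

## V. Discussion

We have classified the solutions of the pre-inflationary model of [1] for all positive couplings and all radiation contents. For $r<1/4$ a single periodic solution organizes the whole phase space. It separates inflation from collapse, and it encloses every nonsingular history. The invariant cylinders of the kind described in [10] are present here too, but they never cross. This does not conflict with the chaos reported there, since $\Lambda+m^2\phi^2/2$ is not log-convex.

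It was argued in [1] that the solutions found there avoid the quantum gravity regime. Theorem 3 gives a bound of this kind for *every* nonsingular solution with $0<\xi\le1/6$. The radius never falls below $3\sqrt2\,\xi/(1+6\xi)$ times $H_0^{-1}$. The effective gravitational constant $G/F$ never exceeds $G\,[1+1/(6\xi)]$.

Theorems 1 and 2 use only (H). They therefore also cover minimally coupled potentials such as $U=\cosh^n(k\theta)$, with $n,k>0$ and $nk>2\sqrt3$. Strict log-convexity thus provides a rigorous sufficient condition for regular behaviour of the kind observed numerically in [12,13].

The results are confined to exact FLRW geometry with $F>0$, and $\phi_c$ is given in closed form only for $\xi=1/6$. As in the action of [1], the potential is constant, so the exit from inflation is not described. Extending the comparison principle to potentials that are not even, or to anisotropic models, remains open.
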